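# Optimal membranes and an upper bound theorem for convex hulls in the Bruhat–Tits building

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joswig, Sturmfels and Yu proved that the min- and max-convex hulls of $s$ lattices in the building of $\mathrm{SL}_d(K)$ are triangulated tropical polytopes in a suitable membrane. We give a sharp form of this theorem. The min-convex hull lies in a membrane spanned by at most $\binom{d+s-2}{s-1}$ vectors, where the previous bound was $d\,2^d(d!)^{s-3}$. The max-convex hull lies in a membrane spanned by at most $\lceil ds/2\rceil$ vectors. We also describe all minimal membranes containing the min-convex hull, find the least dimension in which this hull has a tropical realization, and bound its number of cells in each dimension. Over every discretely valued field, one explicit configuration attains all of these bounds.

## 1. Introduction

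### Setting

Let $K$ be a field with a discrete valuation $\operatorname{val}\colon K^*\to\mathbb Z$, valuation ring $R$, residue field $k$, and an element $\pi$ of valuation $1$. Fix $d,s\ge2$ and put $V=K^d$. The building $\mathcal B_d$ is the flag complex on homothety classes of lattices in $V$. Two distinct classes are adjacent if they have representatives with $\pi\Lambda\subset\Lambda'\subset\Lambda$.

A lattice $\Lambda$ has the additive norm $N_\Lambda(v)=\sup\{u\in\mathbb Z: v\in\pi^u\Lambda\}$. A real-valued additive norm $N$ is *diagonal* in a basis $(v_a)$ if $N(\sum\alpha_av_a)=\min_a(\operatorname{val}\alpha_a+N(v_a))$. Up to additive constants, the norms diagonal in a given basis form an apartment.

Fix lattices $\Gamma=(\Lambda_1,\dots,\Lambda_s)$ with norms $N_1,\dots,N_s$, and put $\nu(v)=(N_1(v),\dots,N_s(v))$. For $x\in\mathbb Z^s$ let
$$\Lambda(x)=\bigcap_i\pi^{x_i}\Lambda_i=\{v:\nu(v)\ge x\}.$$
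The *min-convex hull* $\operatorname{minconv}\Gamma$ is the subcomplex of $\mathcal B_d$ induced on the classes of the $\Lambda(x)$. The *max-convex hull* $\operatorname{maxconv}\Gamma$ is defined in the same way using sums.

For a finite spanning set $F\subset V\setminus\{0\}$, the *membrane* $[F]$ of [KT] is the subcomplex induced on the lattices generated by scalar multiples of elements of $F$. Call $F$ *enveloping* if $\operatorname{minconv}\Gamma\subseteq[F]$. Let $\mu(\Gamma)$ be the least size of an enveloping set.

Write $e_i$ for the unit vectors, $\mathbf 1$ for the all-ones vector, $\mathbb{TP}^{n-1}=\mathbb R^n/\mathbb R\mathbf 1$, and $\operatorname{tconv}$ for the min-plus convex hull. We identify subsets of $\mathbb{TP}^{n-1}$ with their preimages in $\mathbb R^n$. The *standard triangulation* of a tropical lattice polytope is the flag complex on its lattice points in which $x,y$ are adjacent if
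$$\delta(x,y):=\max_i(x_i-y_i)-\min_i(x_i-y_i)=1 .$$

A *tropical realization* of $\operatorname{minconv}\Gamma$ in $\mathbb{TP}^{n-1}$ is an injection $\psi\colon\{\Lambda(x):x\in\mathbb Z^s\}\to\mathbb Z^n$ with
$$\psi(\Lambda\cap\Lambda')=\min(\psi(\Lambda),\psi(\Lambda')),\qquad \psi(\pi^{-1}\Lambda)=\psi(\Lambda)+\mathbf 1 .$$
Such a map preserves and reflects order. It therefore identifies $\operatorname{minconv}\Gamma$ with the standard triangulation of $\operatorname{tconv}(\psi(\Lambda_1),\dots,\psi(\Lambda_s))$. Let $\tau(\Gamma)$ be the least possible $n$.

### Previous results

Joswig, Sturmfels and Yu [JSY, Theorem 1 and Proposition 22] showed that an enveloping set $F$ exists and that $\Lambda\mapsto(N_\Lambda(f))_{f\in F}$ is a tropical realization. In particular $\tau\le\mu$. Their construction visits every lattice of the hull and gives no bound in terms of $d$ and $s$.

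Zhang [Zh] gave an algorithm whose complexity is bounded in terms of $d$ and $s$. For $s\ge3$ it yields the bound $d\,2^d(d!)^{s-3}$ for the size of the membrane, and hence for the ambient dimension. This is the best previous bound that I know.

If $\Gamma$ lies in one apartment, the hull has the cell decomposition of Develin and Sturmfels [DS], with at most $\frac{(d+s-j-2)!}{(d-j-1)!\,(s-j-1)!\,j!}$ cells of dimension $j$. A Helly-type criterion for lying in one apartment is given in [KKMT].

### New results

For $x\in\mathbb Z^s$ put
$$G(x)=\Lambda(x)\Big/\sum_{i=1}^s\Lambda(x+e_i),\qquad g(x)=\dim_kG(x).$$
Since $\Lambda(x+\mathbf 1)=\pi\Lambda(x)$, the module $G(x)$ is a $k$-vector space, and $g(x)$ depends only on $x$ modulo $\mathbf 1$.

**Theorem A (membranes for the min-convex hull).**

1. Every inclusion-minimal enveloping set has size $\mu(\Gamma)=\sum_{x\in\mathbb Z^s/\mathbb Z\mathbf 1}g(x)$.
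2. We have
$$\mu(\Gamma)\le\sum_{x\in\mathbb Z^s/\mathbb Z\mathbf 1}\binom{g(x)+s-2}{s-1}\le\binom{d+s-2}{s-1}.$$
3. Given bases of the $\Lambda_i$, a smallest enveloping set can be computed in $\binom{d+s-2}{s-1}\operatorname{poly}(d,s)$ operations. An operation is arithmetic in $K$ or $\mathbb Z$, a comparison, taking a valuation, or forming a power of $\pi$.

The bound is polynomial in $d$ for fixed $s$, and polynomial in $s$ for fixed $d$. For $s=3$ it replaces $d\,2^d$ by $\binom{d+1}2$. For $d=s=5$ it replaces $2{,}304{,}000$ by $70$.

**Theorem B (membranes for the max-convex hull).** The complex $\operatorname{maxconv}\Gamma$ lies in a membrane spanned by at most $\lceil ds/2\rceil$ vectors.

Next we describe the hull without choosing a membrane. Let $\Delta=\operatorname{conv}(e_1,\dots,e_s)$ and $D_r=r\Delta\cap\mathbb Z^s$, so that $|D_r|=\binom{r+s-1}{s-1}$. For $m\in D_d$, let $h(m)$ be the least valuation of the determinant of $d$ linear forms, $m_i$ of which are taken from the dual lattice $\Lambda_i^*$ for each $i$. Define
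$$\Phi(x)=\max_{m\in D_d}\bigl(\langle m,x\rangle-h(m)\bigr).$$
The domains of linearity of $\Phi$ and their faces form a polyhedral decomposition of $\mathbb{TP}^{s-1}$. Let $P_\Gamma$ be its complex of bounded cells.

Put $b_{s-1}(d,s)=\binom{d-1}{s-1}$. For $0\le j\le s-2$ put
$$b_j(d,s)=[z^{d}]\ \frac{z^{j+1}}{(1-z)^s}\sum_{u=0}^{j}\binom su\binom{s-j-2}{j-u}(1+z)^{s-2j-2+u}.$$

**Theorem C (the polytope).**

1. $P_\Gamma$ is a tropical lattice polytope, and $x\mapsto[\Lambda(x)]$ is an isomorphism from its standard triangulation to $\operatorname{minconv}\Gamma$. Each cell of $P_\Gamma$ maps affinely into an apartment.
2. $\tau(\Gamma)$ equals the number of tropical extreme points of $P_\Gamma$, and
$$\tau(\Gamma)\le\binom{d+s-2}{s-1}-\binom{d-2}{s-1}.$$
3. $P_\Gamma$ has at most $b_j(d,s)$ cells of dimension $j$, for $0\le j\le s-1$.

For example, the hull of three lattices has a tropical realization in $\mathbb{TP}^{3d-4}$. It has at most $d^2$, $3\binom d2$ and $\binom{d-1}2$ cells of dimensions $0$, $1$ and $2$. If $\Gamma$ lies in the apartment of a basis $(v_a)$, then $\Phi(x)=\sum_a\max_i(x_i-N_i(v_a))$ up to a constant, and the cells are those of [DS].

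Duality exchanges sums and intersections of lattices. So, as in [JSY], Theorems A and C apply to max-convex hulls after passing to the dual building.

**Theorem D (sharpness).** Identify $V$ with the polynomials in $K[T]$ of degree less than $d$. Put $A=sd^2$ and
$$\Lambda_i=\{f\in V: f(\pi^i+\pi^AT)\in R[T]\},\qquad i=1,\dots,s.$$
This configuration attains the bounds in Theorems A(2), B, C(2) and C(3), the last for every $j$.

### Sources of ideas and outside inputs

The function $h$ appears in work on hives and higher laminations [Ka, LO, Le]; see also [EL]. Theorem A(1) is a lattice analogue of the construction of generating sets for intersections of filtrations in [DJS]. The number $\binom{d+s-2}{s-1}$ also bounds the number of components of the special fibre of a Mustafin variety [CHSW], and the count in A(2) resembles the multidegree argument there.

The graph used for Theorem B is modelled on work of Glaudo, Kravitz and Lowen [GKL] on flags. Their answer for three flags is $\lfloor 5d/3\rfloor$, whereas ours for three lattices is $\lceil 3d/2\rceil$. The configuration in Theorem D is modelled on Speyer's tree spaces [Sp1].

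Beyond standard facts on buildings and polyhedra, we use two outside results. Murota's valuated matroid intersection algorithm [Mu1] is used only for A(3). The $f$-vector theorem for matroid subdivisions [BF], stated in Section 5, is used only for C(3).

## 2. The canonical polytope

Choose a basis $E_i$ of each $\Lambda_i^*$, so that $N_i(v)=\min_{\ell\in E_i}\operatorname{val}\ell(v)$. Let $E$ be the disjoint union of the $E_i$. For $\ell\in E_i$ and $x\in\mathbb R^s$ write $x_\ell=x_i$.

A *basis in $E$* is a linearly independent $d$-subset $B\subseteq E$. Its *type* is $(|B\cap E_i|)_i\in D_d$. Every type occurs, because each $E_i$ spans $V^*$. By multilinearity, $h(m)$ is the minimum of $\operatorname{val}\det B$ over the bases of type $m$.

Call $B$ *$x$-optimal* if it maximizes $\sum_{b\in B}x_b-\operatorname{val}\det B$. The maximum is $\Phi(x)$. The types of the $x$-optimal bases form the set
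$$C(x)=\{m\in D_d:\langle m,x\rangle-h(m)=\Phi(x)\}.$$

We use the standard duality for tropical polynomials [Jo, Chapter 1]. The polytopes $\operatorname{conv}C(x)$ form the regular subdivision $\Sigma$ of $d\Delta$ induced by $h$. The cell dual to $\operatorname{conv}C(x)$ is $\{y:C(y)\supseteq C(x)\}$. Its dimension in $\mathbb{TP}^{s-1}$ is the codimension of $\operatorname{conv}C(x)$. It is bounded exactly when $\operatorname{conv}C(x)$ is *interior*, meaning not contained in the boundary of $d\Delta$. Thus $x\in P_\Gamma$ if and only if, for each $i$, some $m\in C(x)$ has $m_i>0$.

We also use the following immediate membership test for a finite set $W\subset\mathbb R^s$:
$$x\in\operatorname{tconv}W\iff\text{for each $i$, some $w\in W$ has } w_i-x_i=\min_j(w_j-x_j).\tag{1}$$

For $x\in\mathbb R^s$ put $N_x=\min_i(N_i-x_i)$. For integral $x$, this is the norm of $\Lambda(x)$.

**Lemma 2.1.** Let $B$ be $x$-optimal. For $\ell\in E$ write $\ell=\sum_{b\in B}\gamma_{\ell b}\,b$. Then $\operatorname{val}\gamma_{\ell b}\ge x_\ell-x_b$, and in case of equality $B-b+\ell$ is $x$-optimal. Moreover
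$$N_x(v)=\min_{b\in B}(\operatorname{val}b(v)-x_b).\tag{2}$$

*Proof.* The first two claims follow from $\det(B-b+\ell)=\pm\gamma_{\ell b}\det B$. They give $\operatorname{val}\ell(v)-x_\ell\ge\min_b(\operatorname{val}b(v)-x_b)$ for all $\ell\in E$, which proves (2). ∎

So $N_x$ is diagonal in the basis of $V$ dual to $B$. The union $F_0$ of the dual bases of all bases in $E$ is therefore a finite enveloping set.

**Lemma 2.2.** For $x\in\mathbb R^s$ and an index $i$, the following are equivalent.

- (a) Some $m\in C(x)$ has $m_i>0$.
- (b) Some $v\in F_0$ has $N_i(v)-x_i=N_x(v)$.
- (c) Some $v\in V\setminus\{0\}$ has $N_i(v)-x_i=N_x(v)$.

*Proof.* Assume (a). Choose an $x$-optimal $B$ and $b\in B\cap E_i$, and let $v$ be the dual basis vector corresponding to $b$. By (2),
$$-x_i=N_x(v)\le N_i(v)-x_i\le\operatorname{val}b(v)-x_i=-x_i.$$
This gives (b), which implies (c).

Assume (c). Choose $\ell\in E_i$ with $\operatorname{val}\ell(v)=N_i(v)$, and choose an $x$-optimal $B$. If $\operatorname{val}\gamma_{\ell b}>x_\ell-x_b$ for all $b\in B$, then (2) gives $\operatorname{val}\ell(v)-x_i>N_x(v)$, a contradiction. So some $B-b+\ell$ is $x$-optimal, which gives (a). ∎

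**Proof of Theorem C(1).** By (1) and Lemma 2.2, $P_\Gamma=\operatorname{tconv}\nu(F_0)$. Condition (c) shows that $P_\Gamma$ contains $\nu(v)$ for every $v\ne0$. For integral $x$ we may rescale $v$ in (c) so that $N_x(v)=0$, and we obtain
$$x\in P_\Gamma\iff\Lambda(x+e_i)\ne\Lambda(x)\text{ for all }i.\tag{3}$$

Given $y\in\mathbb Z^s$, put $x_i=\min\{N_i(v):v\in\Lambda(y)\}$. Then $\Lambda(x)=\Lambda(y)$, and $x\in P_\Gamma$ by (3). So every class in the hull comes from a lattice point of $P_\Gamma$.

For $x\in P_\Gamma$, Lemma 2.2 says that $\min_{v\ne0}(N_i(v)-N_x(v))=x_i$. Hence for $x,y\in P_\Gamma$,
$$\min_{v\neq0}\bigl(N_y(v)-N_x(v)\bigr)=\min_i(x_i-y_i).$$
Exchanging $x$ and $y$, we find $\max(N_y-N_x)-\min(N_y-N_x)=\delta(x,y)$. For two lattices, the left side is $0$ exactly when their classes agree, and $1$ exactly when their classes are adjacent. This proves that the flag complexes are isomorphic.

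Finally, if $B$ is $x$-optimal and $C(y)\supseteq C(x)$, then $B$ is $y$-optimal. By (2), the map $y\mapsto N_y$ sends this cell affinely into the apartment of the dual basis of $B$. ∎

## 3. Smallest enveloping membranes

**Proposition 3.1.** A finite set $F\subset V\setminus\{0\}$ is enveloping if and only if, for every $x\in\mathbb Z^s$, the vectors $\pi^uf$ with $f\in F$, $u\in\mathbb Z$ and $\nu(\pi^uf)=x$ span $G(x)$.

*Proof.* Let $\Lambda_F(x)$ be the module generated by the vectors $\pi^uf$ that lie in $\Lambda(x)$. Then $F$ is enveloping exactly when $\Lambda_F(x)=\Lambda(x)$ for all $x$.

A vector $v\in\Lambda(x)$ with $\nu(v)\ne x$ lies in some $\Lambda(x+e_i)$, so it vanishes in $G(x)$. This proves necessity.

Conversely, the condition says that $\Lambda(x)=\Lambda_F(x)+\sum_i\Lambda(x+e_i)$ for all $x$. Iterating gives, for every $n$,
$$\Lambda(x)=\Lambda_F(x)+\sum_{y\in D_n}\Lambda(x+y).$$
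Each $y\in D_n$ has a coordinate $y_i\ge n/s$. For large $n$ this gives $\Lambda(x+y)\subseteq\pi^{x_i+y_i}\Lambda_i\subseteq\pi\Lambda(x)$. Nakayama's lemma now yields $\Lambda(x)=\Lambda_F(x)$. ∎

**Proof of Theorem A(1).** Each $f\in F$ contributes one vector to the condition for the class of $\nu(f)$ modulo $\mathbf 1$, and nothing to any other class. So, up to scaling, the inclusion-minimal enveloping sets are exactly those obtained by lifting a basis of $G(x)$ for one $x$ in each class. The sum $\sum g(x)$ is finite because $F_0$ is enveloping. ∎

To bound this sum we work modulo $\pi$. Fix $x\in\mathbb Z^s$, and let $\bar L$ be the $k$-dual of $\Lambda(x)/\pi\Lambda(x)$. For $\ell\in E$, the rescaled form $\pi^{-x_\ell}\ell$ lies in $\Lambda(x)^*$ and has a reduction $\bar\ell\in\bar L$. Put
$$U_i=\operatorname{span}\{\bar\ell:\ell\in E_i\},\qquad U=U_1\cap\dots\cap U_s.$$
The annihilator of $U_i$ is $\Lambda(x+e_i)/\pi\Lambda(x)$. Therefore $\dim U=g(x)$.

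**Lemma 3.2.** A point $m\in D_d$ lies in $C(x)$ if and only if $\bar L$ has a basis formed by taking $m_i$ vectors from $U_i$ for each $i$. In particular, $\sum_iU_i=\bar L$.

*Proof.* By (2), the rescaled forms of an $x$-optimal basis are an $R$-basis of $\Lambda(x)^*$. For any $d$-subset $B\subseteq E$, the determinant of the rescaled forms has valuation $\operatorname{val}\det B-\sum_{b\in B}x_b$. Comparing determinants, $B$ is $x$-optimal exactly when its rescaled forms are an $R$-basis of $\Lambda(x)^*$. This holds exactly when their reductions are a basis of $\bar L$.

This proves one direction. For the other, expand each chosen vector of $U_i$ in the $\bar\ell$ with $\ell\in E_i$, and use multilinearity of the determinant. ∎

For $p\in D_{d-1}$ define
$$\xi(p)=\bigl(h(p+e_1),\dots,h(p+e_s)\bigr)\in\mathbb Z^s/\mathbb Z\mathbf 1.$$

**Lemma 3.3.** Suppose $g=g(x)>0$. Then there is $a\in D_{d-g}$ such that $\xi(p)\equiv x$ for all $p\in a+D_{g-1}$, and $a_i=0$ whenever $U_i=U$.

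*Proof.* Choose vectors from the $U_i$ whose images form a basis of $\bar L/U$. Let $a_i$ be the number taken from $U_i$. If $U_i=U$, then $a_i=0$.

Complete these vectors to a basis of $\bar L$ by adding a basis of $U$. Each added vector lies in every $U_i$, so Lemma 3.2 gives $a+D_g\subseteq C(x)$. For $p\in a+D_{g-1}$, all the points $p+e_i$ therefore lie in $C(x)$. Hence $x_i-h(p+e_i)$ does not depend on $i$. ∎

**Proof of Theorem A(2).** If $g(x)>0$, the fibre of $\xi$ over $x$ has at least
$$|D_{g(x)-1}|=\binom{g(x)+s-2}{s-1}\ge g(x)$$
elements. The fibres are disjoint subsets of $D_{d-1}$, which has $\binom{d+s-2}{s-1}$ elements. Classes with $g(x)=0$ contribute nothing to either sum. ∎

**Proof of Theorem A(3).** The value $h(m)$ is the minimum of the valuated matroid $B\mapsto\operatorname{val}\det B$ over the bases of a partition matroid on the $ds$-element set $E$. The valuated matroid intersection algorithm [Mu1] finds such a minimum with a number of evaluations, arithmetic operations and comparisons that is polynomial in $|E|$. Since $|D_d|\le s|D_{d-1}|$, we can list the distinct classes $\xi(p)$ within the stated bound. By Lemma 3.3, the list contains every class with $g(x)>0$.

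For each listed $x$, the rescaled forms generate $\Lambda(x)^*$. Gaussian elimination with pivots of least valuation gives a basis of $\Lambda(x)^*$, and inversion gives a basis of $\Lambda(x)$. Do the same for each $\Lambda(x+e_i)$. Linear algebra modulo $\pi$ then selects basis vectors of $\Lambda(x)$ that map to a basis of $G(x)$. This takes $\operatorname{poly}(d,s)$ operations per class. By Proposition 3.1, the selected vectors form a smallest enveloping set. ∎

## 4. The smallest ambient dimension

A tropical polytope has a unique minimal generating set [DS]. We call its elements the *extreme points*. They belong to every finite generating set, so each extreme point of $P_\Gamma$ has the form $\nu(f)$ with $f\in F_0$.

**Lemma 4.1.** A point $x\in\mathbb Z^s$ is an extreme point of $P_\Gamma$ if and only if $U_i=U\neq0$ for some $i$.

*Proof.* By (3), $x\in P_\Gamma$ exactly when all the $U_i$ are nonzero. So either condition implies $x\in P_\Gamma$, and we may assume this.

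The equality $U_i=U$ means that $\Lambda(x+e_j)\subseteq\Lambda(x+e_i)$ for all $j$. Equivalently, for all $v\neq 0$,
$$\nu(v)\ge x\ \text{ and }\ N_i(v)=x_i\quad\Longrightarrow\quad\nu(v)=x.\tag{4}$$

Suppose (4) fails for each $i$, with witness $v_i$. Then $x=\min_i\nu(v_i)$, and no $\nu(v_i)$ is congruent to $x$ modulo $\mathbf 1$. So $x$ is not extreme.

Suppose (4) holds for some $i$. By (1), some extreme point $\nu(f)$ satisfies $\nu(f)\ge x$ and $N_i(f)=x_i$, after rescaling $f$. Then $x=\nu(f)$ is extreme. ∎

**Proof of Theorem C(2).** Let $\nu(f_1),\dots,\nu(f_n)$ be the extreme points, and put $\psi(\Lambda)=(N_\Lambda(f_j))_j$. This map satisfies the two identities required of a tropical realization. For a lattice point $x\in P_\Gamma$, (1) gives
$$x=\min_j\bigl(\nu(f_j)-N_x(f_j)\mathbf 1\bigr).$$
So $\psi(\Lambda(x))$ determines $x$, and $\psi$ is injective.

Conversely, let $\psi$ be any tropical realization in $\mathbb{TP}^{n-1}$. Put $w^j=(\psi_j(\Lambda_i))_i\in\mathbb Z^s$, so that $\psi_j(\Lambda(x))=\min_i(w^j_i-x_i)$. By (1), an integral $x$ lies in $\operatorname{tconv}(w^1,\dots,w^n)$ exactly when $\psi(\Lambda(x+e_i))\ne\psi(\Lambda(x))$ for all $i$. By injectivity and (3), this holds exactly when $x\in P_\Gamma$.

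The two tropical lattice polytopes thus have the same lattice points, so they are equal. Hence $P_\Gamma$ has at most $n$ extreme points. This proves that $\tau(\Gamma)$ is the number of extreme points.

Now let $x$ be extreme, with $U_i=U\ne0$. Choose $j\ne i$ and apply Lemma 3.3 with $p=a+(g-1)e_j$. Then $x\equiv\xi(p)$ and $p_i=0$. Exactly $\binom{d-2}{s-1}$ points of $D_{d-1}$ have no zero coordinate, and the bound follows. ∎

## 5. The number of cells

We first show that $h$ is M-convex in the sense of [Mu2]. This also follows from the general theory there, but a direct proof is short.

**Lemma 5.1.** If $m,m'\in D_d$ and $m_i>m'_i$, then there is $j$ with $m_j<m'_j$ and
$$h(m)+h(m')\ge h(m-e_i+e_j)+h(m'+e_i-e_j).$$

*Proof.* Adjoin indeterminates $X_{r,\ell}$ to $K$, for $1\le r\le d$ and $\ell\in E$, with the Gauss valuation. For each index $t$ put $\lambda_{t,r}=\sum_{\ell\in E_t}X_{r,\ell}\,\ell$. Take any $d$ of these forms, with $n_t$ of them having first index $t$. The nonzero coefficients of their determinant are, up to sign, the determinants of the bases in $E$ of type $n$. So this determinant has valuation $h(n)$.

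Let $S=\{\lambda_{t,r}:r\le m_t\}$ and $S'=\{\lambda_{t,r}:r\le m'_t\}$. Then $\lambda=\lambda_{i,m_i}$ lies in $S\setminus S'$. The Grassmann–Plücker relation reads
$$\det S\,\det S'=\sum_{\lambda'\in S'\setminus S}\pm\det(S-\lambda+\lambda')\det(S'+\lambda-\lambda').$$
Some term has valuation at most that of the left side. The first index $j$ of the corresponding $\lambda'$ satisfies $m_j<m'_j$. ∎

Let $\Delta(r,n)=\{w\in[0,1]^n:\sum w_i=r\}$ be the hypersimplex, where $0<r<n$. The following theorem was conjectured by Speyer [Sp1]. It was proved in full by Berget and Fink [BF], building on [Sp2, FSS].

**The $f$-vector theorem.** For $1\le c\le\min(r,n-r)$, a subdivision of $\Delta(r,n)$ into matroid base polytopes has at most
$$\sigma(r,n,c)=\binom{n-c-1}{c-1}\binom{n-2c}{r-c}$$
interior faces of dimension $n-c$. For larger $c$ it has none, and we set $\sigma(r,n,c)=0$.

**Proof of Theorem C(3).** We must bound the number of interior faces of $\Sigma$ of codimension $j$.

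*Step 1: refinement.* Put $h_\varepsilon(m)=h(m)+\varepsilon\sum_im_i^2$. For small $\varepsilon>0$, its regular subdivision $\Sigma_\varepsilon$ refines $\Sigma$ [DRS, §2.3]. Each interior face of $\Sigma$ contains an interior face of $\Sigma_\varepsilon$ of the same dimension, and distinct faces give distinct faces. So it suffices to bound the face numbers of $\Sigma_\varepsilon$.

*Step 2: the faces of $\Sigma_\varepsilon$ are translated matroid polytopes.* Suppose $m$ and $m'$ both maximize $\langle\cdot,x\rangle-h_\varepsilon$, and $m_i>m'_i$. Let $l$ be the index given by Lemma 5.1. Replacing the pair by $m-e_i+e_l$ and $m'+e_i-e_l$ preserves its sum. It lowers the sum of the two values of $h_\varepsilon$ by at least
$$2\varepsilon(m_i-m'_i-1)+2\varepsilon(m'_l-m_l-1)\ge0.$$
By maximality, $m_i-m'_i=1$ and both new points are maximizers. So the set of maximizers is a translate of a set of $0/1$-vectors satisfying the basis exchange axiom.

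Let $\mathcal H$ be the subdivision of $d\Delta$ cut out by the hyperplanes $m_i\in\mathbb Z$. We have shown that $\Sigma_\varepsilon$ refines $\mathcal H$ and induces a translated matroid subdivision on each face of $\mathcal H$.

*Step 3: counting.* The interior faces of $\mathcal H$ are of two kinds. There are $\binom{d-1}{s-1}$ interior lattice points. The others are the translates $a+\Delta(r,n)$, where the hypersimplex uses a set $J$ of $n\ge2$ coordinates, $a\in D_{d-r}$, and $a_i\ge1$ for $i\notin J$. Put $u=s-n$. There are $\binom su$ choices of $J$. For each, the admissible $a$, counted by coordinate sum, have generating function $z^u/(1-z)^s$.

The relative interior of each interior face of $\Sigma_\varepsilon$ lies in the relative interior of exactly one of these faces. The interior vertices are lattice points, which settles the case $j=s-1$.

Now let $j\le s-2$. A face of dimension $n-c$ has codimension $j=u+c-1$ in $d\Delta$. For $n\ge 2c$ we have
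$$\sum_r\sigma(r,n,c)z^r=\binom{n-c-1}{c-1}z^c(1+z)^{n-2c}.$$
Substitute $n=s-u$ and $c=j+1-u$. By the $f$-vector theorem, the number of interior faces of codimension $j$ is at most
$$[z^d]\sum_{u=0}^j\binom su\frac{z^u}{(1-z)^s}\binom{s-j-2}{j-u}z^{j+1-u}(1+z)^{s-2j-2+u}=b_j(d,s).\qquad∎$$

## 6. Max-convex hulls

Membranes are closed under sums of lattices. So $[F]$ contains $\operatorname{maxconv}\Gamma$ exactly when it contains every $[\Lambda_i]$.

**Proof of Theorem B.** For $s=2$ an apartment suffices, so assume $s\ge3$.

For each $i$ choose an ordered basis of $\Lambda_i$. Let $N'_i$ be the norm that is diagonal in this basis, with values $0,\frac1d,\dots,\frac{d-1}d$. For $i=1,2$ we make a specific choice. By the elementary divisor theorem, there are a basis $v_1,\dots,v_d$ of $\Lambda_1$ and integers $n_1\le\dots\le n_d$ such that the $\pi^{n_a}v_a$ form a basis of $\Lambda_2$. We take
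$$N'_1(v_a)=\frac{a-1}d,\qquad N'_2(v_a)=\frac{d-a}d-n_a .$$
The first sequence strictly increases and the second strictly decreases. Hence
$$N'_1(v_a+v_b)=N'_1(v_a),\qquad N'_2(v_a+v_b)=N'_2(v_b)\qquad\text{for }a<b.\tag{5}$$

Consider the $ds$ pairs $(i,\theta)$ with $1\le i\le s$ and $\theta\in\frac1d\mathbb Z/\mathbb Z$. Say that $v\neq0$ *covers* $(i,\theta)$ if $N'_i(v)\equiv\theta$ modulo $\mathbb Z$.

Suppose that $F$ covers all pairs, and fix $i$. After rescaling, some $d$ vectors of $F$ have $N'_i$-values $0,\frac1d,\dots,\frac{d-1}d$. Their matrix in the chosen basis of $\Lambda_i$ has entries in $R$. Modulo $\pi$ it is triangular with nonzero diagonal, so these vectors generate $\Lambda_i$. It therefore suffices to cover all pairs with $\lceil ds/2\rceil$ vectors.

Form a graph on the pairs by joining two of them if one vector covers both. Any two points of the building lie in an apartment [AB, §6.9]. So $N'_i$ and $N'_{i+1}$, with indices modulo $s$, are diagonal in a common basis. Each norm takes all $d$ classes of values on this basis. Thus the basis gives a perfect matching between the pairs $(i,\cdot)$ and the pairs $(i+1,\cdot)$. For $i=1$ use the basis $v_1,\dots,v_d$.

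These $s$ matchings form vertex-disjoint cycles that contain all the vertices. Every cycle contains an edge coming from some $v_a$. By (5), any two of the cycles are joined by an edge of the graph.

Match each even cycle within itself. Group the odd cycles in pairs, with at most one left over. In each pair, use a joining edge and then match the two remaining paths, each of which has an even number of vertices. In a leftover odd cycle, match all vertices but one.

The resulting matching misses at most one vertex. Take one vector for each of its edges, and one for the missed vertex if there is one. These $\lceil ds/2\rceil$ vectors cover all pairs. ∎

## 7. Proof of Theorem D

Let $\Gamma$ be the configuration of Theorem D, and put $t_i=\pi^i$. Then $\operatorname{val}(t_i-t_j)=i$ for $i<j$.

### The function $h$

Let $\partial_{i,r}(f)$ be the coefficient of $T^r$ in $f(t_i+T)$. The forms $\pi^{Ar}\partial_{i,r}$, for $0\le r<d$, are a basis of $\Lambda_i^*$. Each $\partial_{i,r}$ takes values in $R$ on the monomials.

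Fix $m\in D_d$. The forms $\partial_{i,r}$ with $r<m_i$ have the confluent Vandermonde determinant $\pm\prod_{i<j}(t_i-t_j)^{m_im_j}$. This identity holds over $\mathbb Z[t_1,\dots,t_s]$, and hence in every characteristic.

Any other basis of type $m$ has a larger sum of the orders $r$. Its determinant therefore has valuation at least $A+A\sum_i\binom{m_i}2$. Since $\sum_{i<j}i\,m_im_j<A$, we obtain
$$h(m)=\sum_{i<j}i\,m_im_j+A\sum_i\binom{m_i}2=\sum_i\binom{y_i}2+\sum_i(A-i)\binom{m_i}2,\tag{6}$$
where $y_i=m_i+\dots+m_s$.

### The subdivision $\Sigma$

In the last expression of (6), replace the function $n\mapsto\binom n2$ by its piecewise linear interpolation. This gives a convex extension of $h$ to $d\Delta$. Its domains of linearity are the regions cut out by the hyperplanes
$$m_i\in\mathbb Z,\qquad y_i\in\mathbb Z.\tag{7}$$
All these linear forms are sums of consecutive coordinates, so they form a totally unimodular system. The regions therefore have integral vertices. It follows that the extension is the lower convex envelope of $h$, and that $\Sigma$ is the subdivision cut out by (7).

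### Equality in A(2) and C(2)

Let $p\in D_{d-1}$. The simplex $p+\Delta$ is bounded by hyperplanes of (7) and is cut by none of them. So it is a maximal face of $\Sigma$, and a representative $x$ of $\xi(p)$ has $C(x)=p+D_1$. In particular, the classes $\xi(p)$ are distinct.

At this $x$, Lemma 3.2 and basis extension give, for every nonempty set $I$ of indices,
$$\dim\sum_{i\in I}U_i=\max_{m\in C(x)}\sum_{i\in I}m_i=1+\sum_{i\in I}p_i .$$
Hence $U_1\cap U_2$ is a line. For $j\ge3$, the spaces $U_1\cap U_j$, $U_2\cap U_j$ and $(U_1+U_2)\cap U_j$ are also lines. The last contains the other two, so all three coincide, and they equal $U_1\cap U_2$. Thus $g(x)=\dim U=1$. Theorem A now gives $\mu(\Gamma)=\binom{d+s-2}{s-1}$.

If $p_i=0$ for some $i$, then $\dim U_i=1$, so $U_i=U$. By Lemma 4.1, $\xi(p)$ is then an extreme point. This gives equality in C(2).

### Equality in C(3)

By (7), $\Sigma$ refines $\mathcal H$. In view of Step 3 in Section 5, it suffices to show that each translated hypersimplex $\Delta(r,n)$ has exactly $\sigma(r,n,c)$ interior faces of dimension $n-c$.

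List its coordinates as $w_1,\dots,w_n$, in decreasing order of their original indices. The open hypersimplex is cut by the conditions that a partial sum $w_1+\dots+w_q$, with $q<n$, be an integer. On an open face of dimension $n-c$, exactly $c-1$ of these partial sums are integers. They split the coordinates into $c$ consecutive blocks, each with integral sum and size at least $2$.

Consider a block of size $n'$ and sum $r'$. The face records the integer parts of the $n'-1$ proper partial sums of the block. These start at $0$, end at $r'-1$, and increase by $0$ or $1$ at each step. Every such sequence occurs: choose fractional parts that rise at the steps of size $0$ and fall at the steps of size $1$. So the block has $\binom{n'-2}{r'-1}$ possibilities, independently of the other blocks.

The number of interior faces of dimension $n-c$ is therefore
$$[\zeta^nz^r]\left(\frac{z\zeta^2}{1-(1+z)\zeta}\right)^{c}=\sigma(r,n,c),$$
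as required.

### Equality in Theorem B

For $f\ne0$, let $a_i(f)$ be the degree of the reduction modulo $\pi$ of $\pi^{-N_i(f)}f(t_i+\pi^AT)$. Extend the valuation to an algebraic closure of $K$ and factor $f$. This shows that $a_i(f)$ is the number of roots $\alpha$ of $f$, with multiplicity, that satisfy $\operatorname{val}(\alpha-t_i)\ge A$. These $s$ discs are disjoint, so $\sum_ia_i(f)\le d-1$.

Suppose that $[F]$ contains every $[\Lambda_i]$. For each $i$, the above reductions of the elements of $F$ span the polynomials of degree less than $d$ over $k$. Hence $\sum_{f\in F}a_i(f)\ge0+1+\dots+(d-1)$. Summing over $i$ gives
$$|F|\,(d-1)\ge s\binom d2,$$
so $|F|\ge\lceil ds/2\rceil$. ∎
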